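\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,tcolorbox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Pv}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}

\title[Explosion at the threshold]{Explosion at the threshold of hub-penalised transmission in scale-free spatial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study first passage percolation on scale-free percolation and on infinite geometric inhomogeneous random graphs with power-law exponent $\tau$. The cost of an edge is an i.i.d.\ length $L$, with $\Pv(L\le t)\asymp t^\beta$, times a polynomial in the weights of its endpoints. For the penalty $(w_1w_2)^\mu$, Komj\'athy, Lapinskas and Lengler proved that the process explodes if $2\mu\beta<3-\tau$ and does not if $2\mu\beta>3-\tau$. We settle the critical case: for pure power laws, explosion occurs on the line $2\mu\beta=3-\tau$ if and only if $\beta<1$. On this line the cost of travelling a distance $r$ has order $\log\log r$ for $\beta=1$ and $(\log r)^{1-1/\beta}$ for $\beta>1$. For power laws with slowly varying corrections we give an integral test, which is exact under a mild regularity condition, and we show that it can fail without one. Finally, for pure power laws we decide explosion for every non-constant polynomial penalty with positive coefficients and all $\tau$ and $\beta$, including all critical values.
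\end{abstract}
\maketitle

\section{Introduction}

In a network with heavy-tailed degrees, an infection can pass from hub to ever larger hub and reach infinitely many vertices in finite time. This is called \emph{explosion}. In scale-free percolation (SFP) \cite{DHH} and in geometric inhomogeneous random graphs \cite{BKL} with infinite-variance degrees, it happens for nearly every natural law of i.i.d.\ transmission times \cite{HK,KL}. Real hubs, however, have limited time for each contact. Komj\'athy, Lapinskas and Lengler \cite{KLL} modelled this by multiplying each transmission time by a polynomial in the expected degrees of the two endpoints, and they found a threshold at which the penalty stops explosion.

Their classification leaves two cases open. One is the threshold itself. The other is a region of asymmetric penalties when the degree exponent is at most $2$. In this paper we resolve both for pure power laws, and we determine the speed of the process at the threshold.

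\subsection{A simple example: the product penalty on the critical line}
In the infinite geometric inhomogeneous random graph (IGIRG), the vertices are the points of a Poisson process on $\R^d$. They carry i.i.d.\ weights with $\Pv(W\ge w)=w^{1-\tau}$. Two vertices $x,y$ are adjacent with probability of order $(1\wedge W_xW_y/\|x-y\|^d)^\alpha$, where $\alpha>1$. The edge $xy$ costs $L_{xy}(W_xW_y)^\mu$, where $\mu>0$ and the $L_{xy}$ are i.i.d.\ with distribution function $F_L(t)\asymp t^\beta$ as $t\downarrow0$. For $\tau\in(2,3)$, \cite[Theorem 1.1]{KLL} gives explosion when $2\mu\beta<3-\tau$ and excludes it when $2\mu\beta>3-\tau$.

\begin{tcolorbox}
\begin{theorem}[Main case of Theorems \ref{thm:line} and \ref{thm:dist}]\label{thm:toy}
In this model, let $\tau\in(2,3)$ and $2\mu\beta=3-\tau$. Explosion has positive probability if and only if $\beta<1$. The cost-distance between the vertices of the infinite component closest to $0$ and to $x$ is tight if $\beta<1$. With high probability as $\|x\|\to\infty$, it is
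\[
\Theta(\log\log\|x\|)\quad\text{if }\beta=1,\qquad\qquad
\Theta\big((\log\|x\|)^{1-1/\beta}\big)\quad\text{if }\beta>1 .
\]
\end{theorem}
\end{tcolorbox}

The critical line thus contains a second phase transition, and exponential transmission times ($\beta=1$) sit exactly at it.

\subsection{Extensions}
On the critical line, slowly varying corrections to the two power laws matter, and Theorem \ref{thm:line} accounts for them. For example, let $F_L(t)\asymp t^\beta$ and let the correction to the tail of $W$ be mildly regular. Then explosion occurs if and only if
\begin{equation}\label{eq:test}
\int^\infty\frac{\mathrm dw}{w\,\E\big[W^{\tau-1}\ind_{\{W\le w\}}\big]^{1/\beta}}<\infty .
\end{equation}
Condition \eqref{eq:test} is necessary without any regularity. It is natural to conjecture that it is also always sufficient. Theorem \ref{thm:counter} disproves this.

Theorem \ref{thm:poly} gives the threshold for every polynomial penalty and, for pure power laws, the behaviour at the threshold. The latter depends on more than the degree. For $\tau\in(2,3)$, the penalties $w_1w_2$ and $w_1^2+w_2^2$ have the same threshold $\beta=(3-\tau)/2$. At that value the first explodes and the second does not.

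All results hold for SFP and, apart from the counterexample, for IGIRG. We do not treat the finite models of \cite{KLL}.

\subsection{Comparison to earlier work}
On the critical line, the discussion after \cite[Theorem 3.6]{KLL} excludes explosion when $\E[W^{\tau-1}]<\infty$. It leaves open the case of an infinite moment, which includes pure power laws. Komj\'athy, Lapinskas, Lengler and Schaller \cite{KLLS1,KLLS2} describe the growth regimes for $2\mu\beta>3-\tau$; see \cite{BKLLS} for distance-dependent rates. On the critical line, \cite{KLLS1} yields the upper bound $(\log\|x\|)^{\Delta_0+o(1)}$ with $\Delta_0>1$, which Theorem \ref{thm:toy} replaces by the correct order. Chatterjee, Dey and Kim \cite{CDK} study a related model in which hubs make transmission cheaper, and they leave its explosion boundary aside.

The test \eqref{eq:test} has the form of the explosion criterion of Sevast'yanov, Gel'fond and Vatutin for age-dependent branching processes; see \cite{Sev,Vat} and the account in \cite{ADGO}. That criterion does not transfer automatically to a spatial graph, as Theorem \ref{thm:counter} shows. Another instance is the unpenalised endpoint $\mu=0$, $\tau=3$, which we exclude. There Gracar, L\"uchtrath and M\"orters \cite{GLM} proved that the continuum model with Pareto weights has a subcritical phase for bond percolation, so it does not explode for any $\beta>0$.

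\subsection{Proof techniques}
Put $\kappa=(\tau-1)/2$. On the critical line, a vertex of weight $w$ has about $t^\beta(w/w')^\kappa$ edges of cost at most $t$ to vertices with weight in $[w',\e w']$. Give a set of vertices the \emph{mass} $X=\sum W^\kappa$. Each scale of weights then contributes mass about $t^\beta X$ to the next generation, and about $\log X$ scales are available. So the mass doubles in time $(\log X)^{-1/\beta}$, and explosion corresponds to $\sum_nn^{-1/\beta}<\infty$.

Section \ref{sec:expl} turns this into a construction. It follows a whole population of vertices, in place of the single greedy path of \cite{KLL}. A similar weighted generation size is used by Dereich, M\"onch and M\"orters \cite{DMM} for graph distances in non-spatial models with $\tau=3$. Section \ref{sec:side} treats sideways explosion. Section \ref{sec:cons} proves the converse by a first-moment sum over paths, discounted exponentially in their cost as in \cite{Kin}. The point is to let the discount rate grow with the largest weight visited so far. Section \ref{sec:dist} derives the cost-distances. The counterexample in Section \ref{sec:counter} uses a recursion in the style of Trapman \cite{Tra} and Biskup \cite{Bis}.

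\section{Notation}
We write $c,C$ for positive constants that may change from line to line, $g\asymp g'$ if $cg'\le g\le Cg'$, and $x^+=x\vee0$. The abbreviations a.s.\ and whp stand for almost surely and with high probability. Paths are self-avoiding. We use the Chernoff bound in the following form: if $X$ is a finite sum of independent variables with values in $[0,B]$, then
\begin{equation}\label{eq:chernoff}
\Pv(X\le\E X/2)\le\exp\big(-\E X/(8B)\big).
\end{equation}

\section{Formal definitions and statements of results}

\subsection{Definitions of the models}
\begin{definition}
The vertex set is $\Z^d$ in SFP. In IGIRG it is a homogeneous Poisson process on $\R^d$, with the origin added. The vertices carry i.i.d.\ weights $W_x\ge1$ with
\[
\Pv(W\ge w)=\ell(w)w^{1-\tau},
\]
where $\tau>1$ and $\ell$ is slowly varying. Given the weighted vertices, each pair $x,y$ is adjacent independently with probability $h(x-y,W_x,W_y)$. In SFP, lattice neighbours are always adjacent. The edges carry i.i.d.\ lengths $L_{xy}\ge0$ with distribution function $F_L$.
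\end{definition}

\begin{assumption}\label{ass:h}
Either $h(z,w,w')\asymp(1\wedge ww'/\|z\|^d)^\alpha$ for some $\alpha\in(1,\infty)$, or, in the case $\alpha=\infty$,
\[
\underline c\,\ind\{\|z\|^d\le\underline c_1ww'\}\le h(z,w,w')\le\overline c\,\ind\{\|z\|^d\le\overline c_1ww'\}.
\]
\end{assumption}

This assumption is in force throughout. It is \cite[Assumption 3.3]{KLL} without the slowly varying factors permitted there in the lower bound. The omitted range $\alpha\le1$ is always explosive \cite{KLL}. In both cases there are positive constants, with $\underline c\le1/2$, and a finite $\alpha>1$ such that
\begin{equation}\label{eq:h}
\underline c\,\ind\{\|z\|^d\le\underline c_1ww'\}\le h(z,w,w')\le\overline c\,(1\wedge ww'/\|z\|^d)^\alpha .
\end{equation}

A \emph{penalty} is a finite sum $f(w,w')=\sum_i\gamma_iw^{\mu_i}(w')^{\nu_i}$ with $\gamma_i>0$, distinct pairs $(\mu_i,\nu_i)\in[0,\infty)^2$, and $\deg f:=\max_i(\mu_i+\nu_i)>0$. Crossing an edge from $x$ to $y$ costs $L_{xy}f(W_x,W_y)$. The cost $|\pi|$ of a path is the sum of its edge costs, and $d_f(x,y)$ is the infimum of the costs of paths from $x$ to $y$. The model is \emph{explosive} if with positive probability the ball $\{y:d_f(0,y)\le T\}$ is infinite for some $T<\infty$. Otherwise it is \emph{conservative}.

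We work on a logarithmic scale. The \emph{type} of a vertex is $u_x=\lfloor\log W_x\rfloor$. Put
\[
a(r)=\ell(\e^r),\qquad a_v=\e^{(\tau-1)v}\,\Pv(u_x=v).
\]
Then $a_v\le a(v)$. By slow variation, $a(r+1)/a(r)\to1$, and $a_v\asymp a(r)$ when $v$ is large and $|r-v|\le1$. In particular $a_v=\e^{o(v)}$. Put also
\[
D(u,v)=\max_i(\mu_iu+\nu_iv),\qquad \Phi(u,v)=u+(2-\tau)v-\beta D(u,v).
\]
There are constants $\gamma_\pm>0$ such that $\gamma_-\e^{D(u,v)}\le f(w,w')\le\gamma_+\e^{D(u,v)}$ whenever $w,w'$ have types $u,v$.

\subsection{Results on the critical line}
\begin{assumption}\label{ass:L}
As $t\downarrow0$, $F_L(t)\asymp t^\beta b(\log(1/t))$, where $\beta>0$ and $b\colon[0,\infty)\to(0,\infty)$ is monotone with $b(2r)\asymp b(r)$.
\end{assumption}

The main examples are $b\equiv1$ and $b(r)=(1+r)^q$. The assumption implies
\begin{equation}\label{eq:b}
b(r')\le C(1+|r-r'|)^C\,b(r)\qquad\text{for all }r,r'\ge0 .
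\end{equation}
For $r\ge1$ define
\begin{align*}
m(r)&=\int_0^ra(v)\big(b(v)\vee b(r)\big)\dd v, & I(r)&=1+\int_1^rm(v)^{-1/\beta}\dd v,\\
m_0(r)&=r\,a(r)\,b(r), & I_0(r)&=1+\int_1^rm_0(v)^{-1/\beta}\dd v .
\end{align*}
The function $m$ is non-decreasing, so $I(Kr)\asymp I(r)$ for each fixed $K>1$.

\begin{theorem}[Integral test]\label{thm:line}
Consider SFP or IGIRG under Assumption \ref{ass:L}, with $\tau\in(1,3)$, $f(w,w')=(ww')^\mu$ and $2\mu\beta=3-\tau$.
\begin{enumerate}[(i)]
\item If $I_0(\infty)<\infty$, then the model is explosive.
\item If $I(\infty)=\infty$, then the model is conservative.
\end{enumerate}
In particular, if $m=O(m_0)$, then the model is explosive if and only if $I(\infty)<\infty$.
\end{theorem}

\begin{corollary}\label{cor:line}
In the setting of Theorem \ref{thm:line}, the following hold.
\begin{enumerate}[(i)]
\item Let $b\equiv1$, and let $(\log w)^\eta\ell(w)$ be eventually monotone for some $\eta\in[1-\beta,1)$. Then the model is explosive if and only if \eqref{eq:test} holds.
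\item Let $\ell(w)\asymp(\log w)^p$ and $F_L(t)\asymp t^\beta(\log(1/t))^q$, with $p>-1$ or $q\le0$. Then the model is explosive if and only if $p+q+1>\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $b\equiv1$, then $m(r)\asymp\sum_{v\le r}a_v\asymp\E[W^{\tau-1}\ind_{\{W\le\e^r\}}]$ for large $r$, so \eqref{eq:test} means $I(\infty)<\infty$. If $r^\eta a(r)$ is eventually non-decreasing, then $m=O(m_0)$. If it is eventually non-increasing, then $m(r)=O(r^\beta)$, and $I(\infty)=\infty$. This proves (i). In (ii), either $m(r)\asymp m_0(r)\asymp r^{p+q+1}$, or else $p+q+1\le0$ and $m(r)=O(\log r)$.
\end{proof}

The next theorem shows that some regularity is needed.

\begin{theorem}\label{thm:counter}
Let $\tau\in(1,3)$, $F_L(t)\asymp t^\beta$, $f(w,w')=(ww')^\mu$ and $2\mu\beta=3-\tau$. There is a slowly varying $\ell$ such that \eqref{eq:test} holds but SFP is conservative.
\end{theorem}

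We have no exact criterion when $I(\infty)<\infty=I_0(\infty)$. This gap contains oscillating functions $\ell$, and also part of the range $p\le-1$, $q>0$ left out of Corollary \ref{cor:line}(ii).

For $\tau\in(2,3)$ the graph a.s.\ has a unique infinite component; see \cite[Section 6]{KLL} and \cite[Section 1.1]{KLLS1}. In the next theorem no origin is added to IGIRG. For $x\in\Z^d$, we write $\langle x\rangle$ for the vertex of the infinite component closest to $x$.

\begin{theorem}[Cost-distances]\label{thm:dist}
In the setting of Theorem \ref{thm:line}, let $\tau\in(2,3)$ and $m=O(m_0)$. If $I(\infty)<\infty$, then the family $(d_f(\langle0\rangle,\langle x\rangle))_{x\in\Z^d}$ is tight. Otherwise there are $c,C>0$ such that, whp as $\|x\|\to\infty$,
\[
c\,I(\log\|x\|)\le d_f(\langle0\rangle,\langle x\rangle)\le C\,I(\log\|x\|).
\]
\end{theorem}

Theorem \ref{thm:toy} is the case $a\equiv b\equiv1$, in which $m(r)=m_0(r)=r$.

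\subsection{Results for polynomial penalties}
The function $\phi(s)=\Phi(s,1)$ is concave and piecewise linear on $[0,\infty)$, and $\Phi(u,v)=v\phi(u/v)$ for $v>0$. Let
\[
\phi^*=\max_{0\le s\le1}\phi(s),\qquad Z=\{s\in[0,1]:\phi(s)=0\}.
\]

\begin{theorem}\label{thm:poly}
Consider SFP or IGIRG with any $\tau>1$, any penalty $f$, and $\beta>0$.
\begin{enumerate}[(i)]
\item If $\phi^*>0$ and $F_L(t)\ge ct^\beta$ for small $t$, then the model is explosive.
\item If $\phi^*<0$ and $F_L(t)\le Ct^\beta$ for small $t$, then the model is conservative.
\item Let $\phi^*=0$, $\ell\asymp1$ and $F_L(t)\asymp t^\beta$. Then the model is explosive if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $0\in Z$;
\item $Z$ is an interval of positive length;
\item $Z=\{1\}$, $\beta<1$, and $f$ has exactly one monomial of degree $\deg f$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Parts (i) and (ii) place the threshold in $\beta$ at
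\[
\beta_c(f)=\sup_{0<s\le1}\ \frac{s+2-\tau}{\max_i(\mu_is+\nu_i)} .
\]
The only exception is $\tau=2$ with all $\nu_i=0$, where $\phi(0)=0$ for every $\beta$. These two parts cover the region left open by \cite[Theorem 3.7]{KLL}. The undecided example given there has $\tau=3/2$ and $f=w^{7/(4\beta)}+(w')^{3/(4\beta)}$. It has $\phi(3/7)=5/28$, so it explodes. For $\tau\ge3$ we always have $\phi^*<0$.

Suppose that $\tau\in(2,3)$, or that $\tau\in(1,3)$ and $f$ is symmetric. Then $D(s,1)\ge s\deg f$, respectively $D(s,1)\ge\frac{1+s}2\deg f$, on $[0,1]$. It follows that $\beta_c=(3-\tau)/\deg f$, and that $Z=\{1\}$ at $\beta=\beta_c$. So in these cases a critical pure power-law model explodes exactly when $\beta<1$ and $f$ has a single leading monomial.

\section{Explosive paths}\label{sec:expl}

\subsection{Exploring in rounds}
We first pass to a lattice. In IGIRG, keep one uniformly chosen vertex from each non-empty unit cube centred at a site $z\in\Z^d\setminus\{0\}$, and keep the origin from its own cube. Identify each kept vertex with its site. In both models the sites $z\ne0$ are then independent, and each has type $v$ with probability at least $c\,a_v\e^{-(\tau-1)v}$.

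Generate the edges from i.i.d.\ uniform variables $\xi_{zz'}\in[0,1]$, so that an edge is present with length at most $y$ exactly when $\xi_{zz'}\le hF_L(y)$. Call sites $z,z'$ of types $u,v$ \emph{in range} if $\|z-z'\|^d\le2^{-d}\underline c_1\e^{u+v}$. Call the step from $z$ to $z'$ \emph{$t$-open} if they are in range and
\[
\xi_{zz'}\le p_t(u,v):=\underline c\,F_L\big(t\e^{-D(u,v)}/\gamma_+\big).
\]
By \eqref{eq:h}, when $u+v$ is large, a $t$-open step is an edge of cost at most $t$.

At the start only the origin is \emph{known}. A \emph{round} is specified by a finite set $\cA$ of known sites, called \emph{active}, a finite set $J$ of \emph{target} types, and a cost $t$. We go through the unknown sites in a fixed order. For each, we ask whether it has a type in $J$ and receives a $t$-open step from $\cA$. If so, the site is \emph{found}: it becomes known and its type is revealed. Otherwise we learn only that the answer is no. A round may be stopped early. Each site will be active in at most one round.

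The \emph{load} of a type $v$ is the sum of $\sum_{x\in\cA}p_t(u_x,v)$ over all rounds that have $v$ as a target, up to and including the current one.

\begin{lemma}\label{lem:round}
Consider a round in which, for all $x\in\cA$ and $v\in J$, the sum $u_x+v$ is large, the load of $v$ is at most $1/2$, and at most $\e^{0.9(u_x+v)}$ sites are known beforehand. Given the past, the outcomes at the unknown sites are independent. If the round is run to its end, the expected number of sites found with type $v\in J$ is at least
\[
c\,a_v\sum_{x\in\cA}\e^{u_x+(2-\tau)v}p_t(u_x,v).
\]
\end{lemma}

\begin{proof}
A given history is an intersection of events, one for each site $z$. The event for $z$ involves only the type of $z$ and the variables $\xi_{xz}$ for which $x$ was active while $z$ was unknown. These families of variables are disjoint, which gives the independence.

Fix an unknown site $z$ and $v\in J$. Let $P$ be the sum of $p_t(u_x,v)$ over those $x\in\cA$ that would be in range of $z$ if $z$ had type $v$. Then $P\le1/2$. Given that $z$ has type $v$, all earlier answers at $z$ are negative with probability at least $1/2$, by the bound on the load. Independently, the present answer is positive with probability at least $1-\e^{-P}\ge P/2$. A conditional probability is at least the corresponding joint probability. So, given the past, $z$ is found with type $v$ with probability at least $c\,a_v\e^{-(\tau-1)v}P$. Now sum over $z$: each $x\in\cA$ is in range of at least $c\,\e^{u_x+v}$ unknown sites.
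\end{proof}

\subsection{Doubling the mass}
Write $\omega=3-\tau$. For a small $\delta>0$, put $U_k=\lfloor(1+\delta)^k\rfloor$ and $N_k=\lceil\e^{0.6\omega U_k}\rceil$. We call the $U_k$ \emph{hub types}.

\begin{proposition}\label{prop:stage}
Let $\tau\in(1,3)$ and let Assumption \ref{ass:L} hold. Suppose that there is $\kappa>0$ such that $\Phi(u,v)=\kappa(u-v)$ whenever $u/v$ is close enough to $1$. For each small enough $\delta$ there is $C$ such that the following holds with positive probability.

For all large $k$ there is a set $\cH_k$ of $N_k$ vertices of type $U_{k+2}$ within Euclidean distance $\e^{(U_{k+1}+U_{k+2})/d}$ of the origin. Each of them is reached from the origin by a path of cost at most $CI_0(U_k)$ on which no edge joins two vertices of the same hub type.
\end{proposition}

\begin{proof}
We choose $\delta$ small, then $K$ large, then $k_0$ large. Condition on the origin having type $U_{k_0+1}$. We run stages $k=k_0,k_0+1,\dots$, where stage $k$ starts from a single known site of type $U_{k+1}$. Put
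\[
J_k=\{v\in\Z:U_{k-1}<v<U_k\},\qquad t_k^\beta=\frac K{b(U_k)\sum_{v\in J_k}a_v},\qquad X(\cA)=\sum_{x\in\cA}\e^{\kappa u_x}.
\]

\medskip
\textbf{Step 1)} \emph{The rounds of stage $k$.} All of them use the cost $t_k$. Let $\cA_0$ consist of the starting site, so that its mass is $X_0=\e^{\kappa U_{k+1}}$. Let $n_k=O(U_k)$ be the least integer with
\[
2^{n_k}X_0\ge\exp\big(\kappa U_{k+2}+\tfrac23\omega U_k\big).
\]
For $1\le j\le n_k$, round $j$ has active set $\cA_{j-1}$ and targets $J_k$. It stops as soon as the set $\cA_j$ of sites found in it has $X(\cA_j)\ge2^jX_0$. A final round has active set $\cA_{n_k}$ and the single target $U_{k+2}$. It stops as soon as it has found a set $\cH_k$ of $N_k$ sites. The first site of $\cH_k$ starts stage $k+1$. The construction fails if some round ends without reaching its goal.

\medskip
\textbf{Step 2)} \emph{Lemma \ref{lem:round} applies.} All types in stage $k$ lie in $[U_{k-1},U_{k+2}]$, so $\Phi(u,v)=\kappa(u-v)$ for them. Also $\beta D(v,v)=\omega v$, because $\Phi(v,v)=0$. Since $t_k=\e^{o(U_k)}$, Assumption \ref{ass:L} gives
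\begin{equation}\label{eq:p}
p_{t_k}(u,v)\asymp t_k^\beta\,b(U_k)\,\e^{-\beta D(u,v)}\le\e^{-\omega U_{k-1}+o(U_k)},
\end{equation}
with constants that do not depend on $K$. The stopping rule ensures $X(\cA_j)\le2^{j+1}X_0$. Hence
\[
\sum_{j=0}^{n_k}|\cA_j|\le8\exp\big(\kappa(U_{k+2}-U_{k-1})+\tfrac23\omega U_k\big)\le\e^{0.7\omega U_k}.
\]
The targets of stage $k$ are not targets in any other stage. Their load is therefore at most $\exp(0.7\omega U_k-\omega U_{k-1}+o(U_k))\le1/2$. As $\omega<2$, at most $\e^{1.5U_k}\le\e^{1.8U_{k-1}}$ sites are known at any time in stage $k$.

By Lemma \ref{lem:round} and \eqref{eq:p}, a complete round with active set $\cA$ thus finds in expectation at least
\begin{equation}\label{eq:mean}
c\,t_k^\beta\,b(U_k)\,a_v\,\e^{-\kappa v}X(\cA)
\end{equation}
sites of each target type $v$.

\medskip
\textbf{Step 3)} \emph{All rounds succeed.} By \eqref{eq:mean}, the expected mass found in a complete round $j\le n_k$ is at least $cKX(\cA_{j-1})$. For large $K$ this is at least $2^{j+1}X_0$. Each site contributes at most $\e^{\kappa U_k}$. By \eqref{eq:chernoff}, the round fails with probability at most $\exp(-\e^{\kappa(U_{k+1}-U_k)}/8)$.

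In the final round, \eqref{eq:mean} is at least $\exp(\frac23\omega U_k-o(U_k))\ge2N_k$, so that round fails with probability at most $\e^{-N_k/4}$. The sum of all these failure probabilities is less than $1/2$ when $k_0$ is large.

\medskip
\textbf{Step 4)} \emph{Costs and distances.} Stage $k$ adds $n_k+1$ edges to each path. Since $|J_k|\asymp U_k$, Jensen's inequality for $y\mapsto y^{-1/\beta}$ bounds their total cost by
\[
(n_k+1)t_k\le C\big(U_kb(U_k)\big)^{-1/\beta}\sum_{v\in J_k}a_v^{-1/\beta}\le C\int_{U_{k-1}}^{U_k}m_0(v)^{-1/\beta}\dd v .
\]
Summing over the stages gives the bound $CI_0(U_k)$. A path to $\cH_k$ has $O(U_k)$ edges, each of Euclidean length $O(\e^{(U_k+U_{k+2})/d})$, which gives the distance bound. Finally, every edge used has an endpoint with type in some $J_j$, and these sets contain no hub types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}(i)]
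Here $\Phi(u,v)=\kappa(u-v)$ for all $u,v$, with $\kappa=(\tau-1)/2$. If $I_0(\infty)<\infty$, then Proposition \ref{prop:stage} gives infinitely many vertices within bounded cost.
\end{proof}

\subsection{Extension to other penalties: explosive case}
In the first two proofs below, each round has a single active site and new targets, and it stops at the first site found. The hypotheses of Lemma \ref{lem:round} then hold, because $p_t\le1/2$. A round with mean $M$ fails with probability at most $\e^{-M}$.

\begin{proof}[Proof of Theorem \ref{thm:poly}(i)]
By continuity there is $s\in(0,1)$ with $\phi(s)>0$. From a site of large type $u$, run a round with target $v=\lceil u/s\rceil$ and cost $1/u$. Its mean is at least
\[
c\,a_vu^{-\beta}\e^{\Phi(u,v)}=\e^{\phi(s)v-o(v)}.
\]
Iterate from the site found. The types grow geometrically, so the costs are summable. If the origin has a large enough type, the failure probabilities sum to less than $1/2$. We obtain an infinite path of finite cost with positive probability.
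\end{proof}

The extra factors allowed in \cite[Assumption 3.3]{KLL} change these means only by $\e^{-o(v)}$. Part (ii) uses only the upper bound on $h$. So parts (i) and (ii) also hold under that weaker assumption.

\begin{proof}[Proof of explosion in Theorem \ref{thm:poly}(iii)(b)]
Choose $0<s_1<s_2<1$ with $[s_1,s_2]\subseteq Z$ and $s_2^2<s_1$. From a site of large type $u$, use as targets the integers in $[u/s_2,u/s_1]$, with cost $u^{-1/(2\beta)}$. We have $\Phi(u,v)=0$ and $a_v\asymp1$ for all these targets, so the mean is at least $c\sqrt u$. The targets of the next round are at least $u/s_2^2>u/s_1$, so they are new. The types again grow geometrically, and we conclude as before.
\end{proof}

\begin{proof}[Proof of explosion in Theorem \ref{thm:poly}(iii)(c)]
We have $\phi(1)=0$, so $\tau<3$. There is a single leading monomial, so $\phi$ is linear near $1$. Its slope $\kappa$ is positive because $Z=\{1\}$. Hence Proposition \ref{prop:stage} applies. Here $m_0(r)\asymp r$ and $\beta<1$, so $I_0(\infty)<\infty$.
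\end{proof}

\section{Sideways explosion}\label{sec:side}

\begin{proof}[Proof of explosion in Theorem \ref{thm:poly}(iii)(a)]
Since $\Phi(0,v)=0$ and $D(u,v)\le D(u,0)+D(0,v)$, we have $\Phi(u,v)\ge-Cu$. Condition on the type $u$ of the origin. For each large $v$, the expected number of sites of type $v$ that receive a $1$-open step from the origin is at least $c\,a_v\e^{\Phi(u,v)}\ge c\,\e^{-Cu}$. The sum over $v$ diverges, and different sites are independent. By the second Borel--Cantelli lemma, the origin a.s.\ has infinitely many edges of cost at most $1$.
\end{proof}

\section{Discounted path counts and conservativeness}\label{sec:cons}

For a path $\pi=(x_0,\dots,x_n)$ from $x_0=0$, write $u_i$ for the type of $x_i$ and $C_i$ for the cost of its $i$th edge. Put
\[
r_i=\max_{j\le i}u_j,\qquad\rho_i=1\vee\|x_i-x_{i-1}\|^d\e^{-u_{i-1}-u_i},\qquad\zeta=(\alpha-1)/2,
\]
with $\alpha$ as in \eqref{eq:h}. For weights $w,w'$ of types $u,v$, the function
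\[
z\mapsto\overline c\,(1\wedge ww'/\|z\|^d)^\alpha\,(1\vee\|z\|^d\e^{-u-v})^\zeta
\]
has integral over $\R^d$, and sum over $\Z^d\setminus\{0\}$, at most $C\e^{u+v}$. We use the Mecke formula in IGIRG and independence in SFP. For any prescribed types $u_1,\dots,u_n$ and rates $\theta_1,\dots,\theta_n>0$, they give
\begin{equation}\label{eq:first}
\E\Big[\sum_{\pi\text{ with these types}}\ \prod_{i=1}^n\rho_i^\zeta\e^{-\theta_iC_i}\ \Big|\ u_0\Big]\le\prod_{i=1}^n\Pi_{\theta_i}(u_{i-1},u_i),
\end{equation}
where, for a constant $C_0$,
\[
\Pi_\theta(u,v)=C_0\,a_v\,\e^{u+(2-\tau)v}\,\E\big[\exp\big(-\theta\gamma_-\e^{D(u,v)}L\big)\big].
\]
Note that $\E[\e^{-yL}]=\int_0^\infty\e^{-s}F_L(s/y)\dd s$. If $F_L(t)\le Ct^\beta$ for small $t$, and hence for all $t$ with a larger constant, we obtain
\begin{equation}\label{eq:Pi}
\Pi_\theta(u,v)\le C\theta^{-\beta}a_v\e^{\Phi(u,v)}.
\end{equation}

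A constant discount rate gives a variant of the path count in \cite{KLL}.

\begin{lemma}\label{lem:const}
Suppose that $F_L(t)\le Ct^\beta$ and that, for some $\kappa\ge0$,
\[
\sup_{u\ge0}\ \sum_{v\ge0}a_v\e^{\Phi(u,v)+\kappa(v-u)}<\infty .
\]
Then the model is conservative.
\end{lemma}

\begin{proof}
By \eqref{eq:Pi}, a large $\theta$ satisfies $\sum_v\Pi_\theta(u,v)\e^{\kappa v}\le\e^{\kappa u}/2$ for all $u$. By \eqref{eq:first}, the sum of $\e^{\kappa u_n-\theta|\pi|}$ over all finite paths from $0$ has conditional expectation at most $2\e^{\kappa u_0}$. So a.s., for every $T$, only finitely many paths have cost at most $T$.
\end{proof}

On the critical line the sum in Lemma \ref{lem:const} may diverge. We then let the rate depend on the running maximum $r_i$.

\begin{lemma}\label{lem:barrier}
Let $\kappa>0$. Let $\theta\colon[0,\infty)\to(0,\infty)$ be non-decreasing, and suppose that
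\begin{equation}\label{eq:barrier}
\sum_{v\ge0}\Pi_{\theta(r)}(u,v)\,\e^{\kappa(v-u)-\kappa(v-r)^+/2}\le\tfrac12\qquad\text{for all integers }0\le u\le r .
\end{equation}
Then there are a constant $K_0$ and an a.s.\ finite $y_0\ge0$ such that every vertex $x$ with $\|x\|>\e^{K_0y_0}$ satisfies
\[
d_f(0,x)\ge\frac\kappa2\int_{y_0}^{(\log\|x\|)/K_0}\frac{\mathrm dv}{\theta(v)} .
\]
In particular, the model is conservative if $\int^\infty\mathrm dv/\theta(v)=\infty$.
\end{lemma}

\begin{proof}
For each finite path $\pi$ from $0$, including the trivial one, put
\[
Y(\pi)=\e^{\kappa u_n-\kappa r_n/2}\prod_{i=1}^n\rho_i^\zeta\e^{-\theta(r_{i-1})C_i},\qquad S=\sum_\pi Y(\pi)\ge1 .
\]
By \eqref{eq:first} and \eqref{eq:barrier}, the paths with $n$ edges contribute at most $2^{-n}\e^{\kappa u_0/2}$ to $\E[S\mid u_0]$. So $S<\infty$ a.s. Along a path, define the non-decreasing sequence
\[
y_j=\frac2\kappa\Big(\log S+\sum_{i\le j}\theta(r_{i-1})C_i\Big),\qquad0\le j\le n .
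\]
The value $y_0$ is the same for all paths.

We first bound the cost from below. Suppose $u_j=r_j$. The inequality $Y(x_0,\dots,x_j)\le S$ then gives $r_j\le y_j$. Since $y_j$ is non-decreasing, $r_j\le y_j$ holds for every $j$. Therefore
\[
C_i=\frac\kappa2\cdot\frac{y_i-y_{i-1}}{\theta(r_{i-1})}\ge\frac\kappa2\cdot\frac{y_i-y_{i-1}}{\theta(y_{i-1})}\ge\frac\kappa2\int_{y_{i-1}}^{y_i}\frac{\mathrm dv}{\theta(v)},
\]
and so $|\pi|\ge\frac\kappa2\int_{y_0}^{y_n}\mathrm dv/\theta(v)$.

It remains to show that a path with $y_n=R$ ends within distance $\e^{K_0R}$ of the origin. Every initial segment $\pi'$ of such a path has $Y(\pi')\ge S\e^{-\kappa R}\prod_i\rho_i^\zeta$, where the product is over the edges of $\pi'$. These terms sum to at most $S$. So the path has at most $\e^{\kappa R}$ edges, and each has $\rho_i\le\e^{\kappa R/\zeta}$. All its types are at most $R$, so $\|x_i-x_{i-1}\|^d\le\rho_i\e^{2R}$. We may thus take $K_0=\kappa+(2+\kappa/\zeta)/d$.

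The last assertion follows because bounded regions contain finitely many vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}(ii)]
Assumption \ref{ass:L} and \eqref{eq:b} give
\[
F_L(s/y)\le Cs^\beta(1+|\log s|)^C\,y^{-\beta}b(\log y)\qquad(s>0,\ y\ge1).
\]
Hence $\E[\e^{-yL}]\le Cy^{-\beta}b(\log y)$. With $\kappa=(\tau-1)/2$, it follows for $\theta\ge1$ that
\[
\Pi_\theta(u,v)\,\e^{\kappa(v-u)}\le C\theta^{-\beta}a_v\,b\big(\log\theta+\mu(u+v)\big).
\]
Take $\theta(r)=Km(r\vee1)^{1/\beta}$ with $K$ large, and let $u\le r$. We claim that
\[
b\big(\log\theta(r)+\mu(u+v)\big)\le C(\log K)^C\big(b(v)\vee b(r)\big).
\]
If $b$ is non-increasing, the left side is at most $b(\mu v)\le Cb(v)$. If $b$ is non-decreasing, the claim follows from \eqref{eq:b} and $b(2r)\asymp b(r)$, because the argument is at most $\log K+C(1+r\vee v)$.

Next, $\sum_{v\le r}a_v(b(v)\vee b(r))\le Cm(r\vee1)$. For $v>r$ we have $a_v(b(v)\vee b(r))\le Ca(r)b(r)\e^{\kappa(v-r)/4}$, and $a(r)b(r)\le Cm(r\vee1)$. So the sum in \eqref{eq:barrier} is at most $CK^{-\beta}(\log K)^C$, which is at most $1/2$ for large $K$. Lemma \ref{lem:barrier} now applies, and $\int^\infty\mathrm dv/\theta(v)=\infty$ exactly when $I(\infty)=\infty$.
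\end{proof}

\subsection{Extension to other penalties: conservative case}
Below we turn bounds on $\phi$ into bounds on $\Phi$ by homogeneity. They extend to $v=0$ by continuity.

\begin{proof}[Proof of Theorem \ref{thm:poly}(ii)]
Let $\kappa=\phi'(1-)\vee0$. If $\kappa>0$, concavity gives $\phi(s)\le\phi(1)+\kappa(s-1)$ for all $s\ge0$. If $\kappa=0$, then $\phi$ is non-increasing on $[1,\infty)$, so $\phi\le\phi^*$ everywhere. In both cases $\Phi(u,v)\le\kappa(u-v)+\phi^*v$. Since $\phi^*<0$ and $a_v=\e^{o(v)}$, Lemma \ref{lem:const} applies.
\end{proof}

\begin{proof}[Proof of conservativeness in Theorem \ref{thm:poly}(iii)]
Here $a_v$ is bounded, and $Z$ is an interval by concavity. If (a), (b) and (c) all fail, we are in one of three cases.

\emph{Case 1: $Z=\{s_0\}$ with $0<s_0<1$.} The function $\phi$ is concave and piecewise linear, with a strict maximum at $s_0$. So $\phi(s)\le-\eps|s-s_0|$ on $[0,\infty)$ for some $\eps>0$. Thus $\Phi(u,v)\le-\eps|u-s_0v|$, and Lemma \ref{lem:const} applies with $\kappa=0$.

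\emph{Case 2: $Z=\{1\}$, and $f$ has at least two leading monomials.} These have different exponents $\mu_i$, so $\phi'(1+)<\phi'(1-)$. Also $\phi'(1-)>0$. Choose $\kappa>0$ strictly between the two slopes. Then $\Phi(u,v)\le\kappa(u-v)-\eps|u-v|$ for some $\eps>0$, and Lemma \ref{lem:const} applies.

\emph{Case 3: $Z=\{1\}$, $f$ has one leading monomial, and $\beta\ge1$.} Now $\Phi(u,v)\le\kappa(u-v)$ with $\kappa=\phi'(1)>0$. By \eqref{eq:Pi}, condition \eqref{eq:barrier} holds with $\theta(r)=K(1+r)^{1/\beta}$ and $K$ large. Since $\beta\ge1$, the integral of $1/\theta$ diverges, and Lemma \ref{lem:barrier} applies.
\end{proof}

\section{Cost-distances on the critical line}\label{sec:dist}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
\emph{Lower bound.} Apply Lemma \ref{lem:barrier} with the rate $\theta$ from the proof of Theorem \ref{thm:line}(ii). By stationarity, and the Mecke formula in IGIRG, its conclusion holds a.s.\ from every starting vertex, in particular from $\langle0\rangle$. Whp $\|\langle x\rangle-\langle0\rangle\|\ge\|x\|/2$. Since $I(Kr)\asymp I(r)$, the distance is whp at least $cI(\log\|x\|)$ minus an a.s.\ finite variable that does not depend on $x$. This suffices when $I(\infty)=\infty$.

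\emph{Upper bound.} Take $\delta$ and $C$ from Proposition \ref{prop:stage}, with $\delta$ small. Let $G'$ be the graph obtained by deleting every edge between two vertices of the same hub type. Call a vertex $y$ \emph{$M$-good} if, for every $k\ge M$, there are $N_k$ vertices of type $U_{k+2}$ that are within Euclidean distance $R_k:=\e^{(U_{k+1}+U_{k+2})/d}$ of $y$ and are reached from $y$ in $G'$ at cost at most $CI_0(U_k)$.

By Proposition \ref{prop:stage} and ergodicity, a.s.\ some vertex is $M$-good for some $M$. Such a vertex lies in the infinite component. Let $\mathcal E_M(x)$ be the event that there is an $M$-good vertex $y$ with $\|y-x\|\le M$ and $d_f(\langle x\rangle,y)\le M$. Its probability does not depend on $x$, and it tends to $1$ as $M\to\infty$.

Fix $M$ and let $\|x\|\to\infty$. Let $k$ be least with $R_k\ge\|x\|+2M$, so that $U_k=O(\log\|x\|)$. Condition on the weighted vertices and on $G'$ with its edge lengths. This determines which vertices are $M$-good. Take $M$-good vertices $y$ and $y'$ within distance $M$ of $0$ and of $x$ respectively, and fix corresponding sets $\cH,\cH'$ of $N_k$ vertices.

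Suppose that $\cH$ and $\cH'$ are disjoint. Each of the $N_k^2\ge\e^{1.2\omega U_k}$ pairs in $\cH\times\cH'$ is at distance at most $3R_k=o(\e^{2U_{k+2}/d})$. The edges between these pairs have not been exposed. Each is independently present with cost at most $1$ with probability at least $\e^{-\omega U_{k+2}-o(U_k)}$. For small $\delta$, the probability that there is no such edge tends to $0$, uniformly in the conditioning. The expected number of pairs $(y,y')$ is $O(M^{2d})$, so whp the sets meet or are joined for all these pairs.

The penalty is symmetric. So on $\mathcal E_M(0)\cap\mathcal E_M(x)$, outside an event of probability $o(1)$,
\[
d_f(\langle0\rangle,\langle x\rangle)\le2M+1+2CI_0(U_k)\le2M+C'I(\log\|x\|).
\]
The last step uses $m=O(m_0)$, and $C'$ does not depend on $M$. Letting $M\to\infty$ proves both the upper bound and the tightness.
\end{proof}

\section{Failure of the test for oscillating tails}\label{sec:counter}

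We prove Theorem \ref{thm:counter}. The function $\ell$ will have rare high peaks separated by long valleys. In the first-moment count, each peak sustains fast exponential growth throughout the next valley. In the graph, vertices of moderate weight can only fill a limited region, so the process must also use weights from the valley. This slows it to stretched exponential growth.

We use Reimer's inequality \cite{Rei}: on a finite product probability space, the probability that two events occur on disjoint sets of coordinates is at most the product of their probabilities. By induction the same holds for three events.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\textbf{Step 1)} \emph{The weight distribution.} Take $j_0$ large, and put
\[
Q_{j_0}=j_0^4,\qquad Q_{j+1}=j^{-2}\exp\big(Q_j/(j\beta)\big).
\]
By induction, $Q_j\ge j^4$ and $Q_{j+1}\ge Q_j^2$. Define $\log a(r)$ to be $0$ on $[0,Q_{j_0}/2]$, to be $Q_j/j$ at $r=Q_j$, and to be $-r/j$ on $[2Q_j,Q_{j+1}/2]$. Interpolate linearly on the remaining intervals.

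The slopes of $\log a$ tend to $0$, and they are less than $\tau-1$ in absolute value. So $\ell(w)=a(\log w)$ is slowly varying and defines a weight distribution. Take $b\equiv1$. For $r\ge Q_j$ we have $m(r)\ge c\,\e^{Q_j/j}$. Hence
\[
I(\infty)\le C+C\sum_jQ_{j+1}\e^{-Q_j/(j\beta)}=C+C\sum_jj^{-2}<\infty ,
\]
which is \eqref{eq:test}.

Fix $T\ge1$ and the type $u_0$ of the origin, and let $j\to\infty$. Constants may depend on $T$ and $u_0$. Write
\[
\kappa=\frac{\tau-1}2,\quad\eps=\frac1j,\quad Q=Q_j,\quad V=\lfloor Q_{j+1}/2\rfloor,\quad M=\sum_{v\le V}a_v .
\]
Then $c\,\e^{\eps Q}\le M\le CQ\e^{\eps Q}$. Let $H$ be the graph on the sites of type at most $V$ in which sites $z,z'$ of types $u,v$ are adjacent when
\[
\xi_{zz'}\le C\e^{-\mu\beta(u+v)}\big(1\wedge\e^{u+v}/\|z-z'\|^d\big)^\alpha .
\]
For large enough $C$, it contains every edge of cost at most $T$ between such sites. Let $d_H$ be its graph distance, and put
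\[
g(n)=\max_{u\le V}\ \e^{-\kappa u}\,\E\Big[\sum_{y:\,d_H(0,y)\le n}\e^{\kappa u_y}\ \Big|\ \text{the origin has type }u\Big].
\]

\medskip
\textbf{Step 2)} \emph{A recursion for $g$.} For a site $z'$ of type $u$, the expected sum of $\e^{\kappa u_z}$ over its neighbours $z$ in $H$ is at most $CM\e^{\kappa u}$. Let $s\ge2Q$. Call the step from $z'$ to $z$ \emph{exceptional} if $u_z>s$ or $\|z-z'\|^d>\e^{s+u+u_z}$. If we keep only the exceptional steps, the expected sum is at most
\begin{equation}\label{eq:exc}
C\e^{\kappa u}\Big(\sum_{s<v\le V}\e^{-\eps v}+M\e^{-(\alpha-1)s}\Big)\le\e^{\kappa u-\eps s/2}.
\end{equation}
We claim that, for $n\ge1$,
\begin{equation}\label{eq:rec}
g(n)\le1+CMn^d\e^{4s}+\e^{-\eps s/2}\sum_{i=0}^{n-1}g(i)\,g(n-1-i).
\end{equation}

The first term accounts for $y=0$. For any other $y$, take a path in $H$ from $0$ to $y$ with at most $n$ edges. Suppose it has no exceptional step. Then $\e^{\kappa u_y}\le\e^s$, and $y$ lies within distance $n\e^{3s/d}$ of a neighbour of $0$. Such sites $y$ contribute at most the second term.

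Otherwise the path consists of $i$ edges from $0$ to a site $z'$, an exceptional step to a site $z$, and at most $n-1-i$ edges from $z$ to $y$. Condition on the types of $0,z',z,y$. The three pieces are witnessed by disjoint sets of the remaining variables. Inside a finite box, $H$ is a function of finitely many independent variables with finitely many values each, so Reimer's inequality applies; we then let the box grow. The first piece avoids $z$ and $y$, and the last avoids $0$ and $z'$. So the probability of each piece is bounded in terms of the types of its own endpoints only. Summing over $y$, then over $z$ using \eqref{eq:exc}, and then over $z'$ gives the third term.

\medskip
\textbf{Step 3)} \emph{Stretched exponential growth.} Define $\psi$ by $2^{1-\psi}=1+\eps/20$, so that $1/2\le\psi\le1-\eps/20$. We show by induction that
\begin{equation}\label{eq:g}
g(n)\le\exp(10Qn^\psi).
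\end{equation}
This holds for $n=0$. For $n\ge1$, take $s=2Qn^\psi$ in \eqref{eq:rec}. For large $j$, the first two terms together are at most $\frac12\exp(10Qn^\psi)$. Since $i^\psi+(n-1-i)^\psi\le2^{1-\psi}n^\psi$, the third term is at most
\[
n\exp\big(10Qn^\psi-\eps Qn^\psi/2\big)\le\tfrac12\exp(10Qn^\psi),
\]
because $\eps Q\to\infty$. This proves \eqref{eq:g}.

\medskip
\textbf{Step 4)} \emph{No explosion.} Put $\theta=(KM)^{1/\beta}$ with $K$ large, and $n=\lceil2\theta T\rceil$. Consider the paths from $0$ with $n$ edges, all types at most $V$, and cost at most $T$. By \eqref{eq:first} and \eqref{eq:Pi}, their expected number is at most
\[
\e^{\theta T+\kappa u_0}(C/K)^n\le\e^{\kappa u_0-\theta T}\to0 .
\]
Moreover, $n\le CQ^{1/\beta}\e^{\eps Q/\beta}$. Since $Q\ge j^4$, this gives
\[
10Qn^\psi\le CQ^{1+1/\beta}\e^{\eps Q/\beta}\e^{-\eps^2Q/(20\beta)}=o\big(j^{-2}\e^{\eps Q/\beta}\big)=o(V).
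\]
By \eqref{eq:g}, the expected number of edges of cost at most $T$ from $\{y:d_H(0,y)\le n\}$ to sites of type greater than $V$ is therefore at most
\[
C\e^{\kappa u_0}g(n)\sum_{v>V}a_v\e^{-\kappa v}\le\e^{-\kappa V+o(V)}\to0 .
\]
So, with probability tending to $1$, every path from $0$ of cost at most $T$ stays in $H$ and has fewer than $n$ edges. As $g(n)<\infty$, these paths reach only finitely many sites. This last event does not depend on $j$, so it has probability $1$. Since $T$ and $u_0$ were arbitrary, SFP is conservative.
\end{proof}

\end{document}
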